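# Optimal Lipschitz homeomorphisms and Thurston geodesics for bordered hyperbolic surfaces of every finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Papadopoulos proved that, on the Teichmüller space of the one-holed torus with fixed boundary length, Thurston's Lipschitz and curve metrics coincide and are geodesic. We prove this for every orientable surface of finite type and all boundary lengths. More generally, we construct optimal Lipschitz homeomorphisms between surfaces with different boundary lengths, and we determine exactly how boundary lengths can vary along a geodesic. We also find, for every surface, the sharp bound on the boundary lengths under which the arc metric equals the curve metric. Above this bound the arc metric is not even geodesic.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$. Designate $n\ge1$ of its ends as funnels and the others, if any, as cusps. Let $\mathcal T$ be the Teichmüller space of complete marked hyperbolic structures with these types of ends.

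The convex core $C(X)$ of $X\in\mathcal T$ is bounded by closed geodesics $\beta_1,\dots,\beta_n$, with lengths $\mathbf b(X)=(b_1(X),\dots,b_n(X))$. For $b\in(0,\infty)^n$ we call $\mathcal T_b=\mathbf b^{-1}(b)$ a *slice*. The slices are the spaces $\mathcal T(S,\vec b)$, $\vec b\neq0$, of [HP].

Let $\mathcal S$ be the set of simple closed geodesics, including the $\beta_i$. Its other elements are called *interior curves*. Let $\mathcal A$ be the set of essential simple arcs in the convex core, measured by the lengths of their orthogeodesic representatives. Put
$$
K(X,Y)=\sup_{\gamma\in\mathcal S}\log\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},\qquad
A(X,Y)=\sup_{\alpha\in\mathcal A\cup\mathcal S}\log\frac{\ell_\alpha(Y)}{\ell_\alpha(X)},\qquad
L(X,Y)=\inf_h\log\operatorname{Lip}(h).
$$
The infimum is over *homeomorphisms* $h:X\to Y$ of the complete surfaces that are compatible with the markings. These are the curve, arc and Lipschitz metrics; the arc metric was introduced in [LPST]. Each satisfies the triangle inequality, and $K\le A$ and $K\le L$. A *geodesic* for $d\in\{K,A\}$ is a continuous path with $d(Z_s,Z_t)=t-s$ for $s\le t$.

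### Previous results

* Thurston [Th] proved that, for complete surfaces of finite area, $L=K$ and this metric is geodesic and Finsler.
* Guéritaud and Kassel [GK] proved the analogue of $L=K$ for surfaces with funnels when $K>0$, with arbitrary Lipschitz maps in place of homeomorphisms. Huang and Sun [HS] proved that $K$ is positive on pairs of distinct points of a slice.
* Huang and Papadopoulos [HP] proved that $L=K$, and that this metric is geodesic, on the slices of the **one-holed torus**. For that surface they also proved that $A=K$ if $b\le4\operatorname{arcsinh}1$, and that $A\ne K$ for sufficiently large $b$. They raised the question of $L=K$ for general bordered surfaces and announced a sequel, which to my knowledge has not appeared.
* Alessandrini and Disarlo [AD] proved that $A$ is geodesic and Finsler on the whole of $\mathcal T$, where boundary lengths vary freely. Pan and Wolf [PW] proved, for surfaces without cusps, that $A$ is realized by homeomorphisms of convex cores. Jiang, Liu and Pan [JLP] proved that $A-K$ is bounded on each slice.

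### New results

**Theorem A.** *Let $X,Y\in\mathcal T$, and let $k>1$ satisfy $k\ge e^{K(X,Y)}$. There is a $k$-Lipschitz homeomorphism $X\to Y$, compatible with the markings, which is an isometry near infinity in every funnel with $b_i(X)=b_i(Y)$.*

*Consequently $L(X,Y)=K(X,Y)$ whenever $K(X,Y)\ge0$, and the infimum defining $L$ is attained whenever $K(X,Y)>0$. In particular, $L=K$ on every slice of every surface.*

For a tangent vector $v$ to $\mathcal T$, put $\|v\|=\sup_{\gamma\in\mathcal S}d\log\ell_\gamma(v)$. Let $\mathcal{ML}_0$ be the space of nonzero measured laminations with compact support in the interior of the convex core.

**Theorem B.**

1. *Let $X,Y\in\mathcal T$ with $T=K(X,Y)>0$, and let $q:[0,T]\to(0,\infty)^n$ be a continuous path from $\mathbf b(X)$ to $\mathbf b(Y)$. There is a $K$-geodesic $(Z_t)$ from $X$ to $Y$ with $\mathbf b(Z_t)=q(t)$ if and only if each $e^{-t}q_i(t)$ is nonincreasing.*
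2. *In particular, every slice $(\mathcal T_b,K)$ is a geodesic space. On it, $K$ is the path metric of the Finsler norm $\|\cdot\|$.*
3. *For every $X\in\mathcal T_b$ and $\mu\in\mathcal{ML}_0$ there is a $K$-geodesic $(Z_t)_{t\in\mathbb R}$ in $\mathcal T_b$ with $Z_0=X$ and $\ell_\mu(Z_t)=e^t\ell_\mu(X)$. Every $K$-geodesic segment between distinct points of $\mathcal T_b$ that lies in $\mathcal T_b$ extends to a bi-infinite one.*

**Theorem C.** *Suppose $S$ is not a sphere with three ends. Let $b_*=4\operatorname{arcsinh}1$ if $S$ is the one-holed torus, and $b_*=2\operatorname{arcsinh}1$ otherwise. The following are equivalent:*

* *(a) $\max_i b_i\le b_*$;*
* *(b) $A=K$ on $\mathcal T_b$;*
* *(c) $(\mathcal T_b,A)$ is a geodesic space.*

*If they fail, then every neighbourhood of every $X\in\mathcal T_b$ contains a point $Y\in\mathcal T_b$ with $A(X,Y)>K(X,Y)$.*

The sharpness of the threshold and the equivalence with (c) are new even for the one-holed torus.

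The hypothesis $K\ge0$ in Theorem A cannot be dropped. Let $X$ and $Y$ be pairs of pants with all boundary lengths $2\varepsilon$ and $\varepsilon$ respectively. Then $K(X,Y)=-\log2$, whereas the length ratio of a figure-eight geodesic tends to $1$ as $\varepsilon\to0$.

The construction in [HP] depends on the hyperelliptic involution, and our methods are different. For Theorem A we embed $X$ and $Y$, suitably truncated, in finite-area surfaces without increasing the Lipschitz constant, and then lift Thurston's homeomorphism. For Theorem B we correct Thurston's stretch vectors by strip deformations and integrate by a compactness argument.

## 2. Tools

We use standard facts from [Bu]: the collar lemma, Fenchel–Nielsen coordinates, Mumford compactness and hyperbolic trigonometry. We also use the following published results.

**(F1) Length functions** ([Ke, §2], [Th]; for the bordered case, double the core). The projectivization $\mathcal{PML}_0$ is compact, and weighted interior curves are dense in $\mathcal{ML}_0$. The length $\ell_\mu(Z)$ is $C^1$ in $Z$, and both $\ell_\mu$ and $d\ell_\mu$ are jointly continuous in $(Z,\mu)$.

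Hence the suprema defining $K$ and $\|\cdot\|$ are maxima over $\mathcal{PML}_0\sqcup\{\beta_1,\dots,\beta_n\}$, and both functions are continuous. In local coordinates,
$$
\log\ell_\mu(Z+v)=\log\ell_\mu(Z)+d_Z\log\ell_\mu(v)+o(|v|), \tag{1}
$$
uniformly in $\mu$ and locally uniformly in $Z$.

**(F2) Thurston's theorem** [Th, Theorem 8.5]. Between two complete finite-area marked hyperbolic structures on a surface, there is a homeomorphism compatible with the markings with Lipschitz constant $e^K$.

**(F3) The stretch locus** [GK, §1.1 and Theorem 1.3]. For $X,Y\in\mathcal T$, the infimum $c$ of the Lipschitz constants of maps $X\to Y$ compatible with the markings is finite and attained. If $c>1$, there are a minimizer $f_0$ and a nonempty compact geodesic lamination $E\subset C(X)$ with two properties. The local Lipschitz constant of $f_0$ equals $c$ exactly on $E$. The lift of $f_0$ to $\mathbb H^2$ multiplies all distances on each leaf by $c$.

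**(F4) Stretching** [Th, §4]. Take a pants decomposition of $C(Z)$ and complete it to a finite maximal lamination. Stretching along this lamination gives a smooth path $(Z_t)_{t\ge0}$ in $\mathcal T$ starting at $Z$, and $e^t$-Lipschitz maps $C(Z)\to C(Z_t)$. The lengths of all pants curves, including the $\beta_i$, are multiplied by $e^t$. (Apply Thurston's construction to the double.)

**(F5) Strip deformations** (introduced in [Th]; see [DGK, §2.1]). Let $\alpha\subset Z$ be a properly embedded geodesic with both ends in funnels, and let $o\in\alpha$. Inserting an infinitesimal strip along $\alpha$ with waist $o$ gives $w\in T_Z\mathcal T$ such that, for every closed geodesic $\gamma$,
$$
d\ell_\gamma(w)=\sum_{z\in\gamma\cap\alpha}\cosh d_\alpha(z,o)\,\sin\angle_z(\gamma,\alpha)\ \ge0 .
$$
The proof in [DGK] is a matrix computation along $\gamma$, and is unaffected by cusps.

**(F6) Shear coordinates** [FG]. The shear coordinates of a spiralling ideal triangulation identify each slice diffeomorphically with an affine space. In these coordinates $2\cosh(\ell_\gamma/2)$ is a finite sum of exponentials of affine functions, and hence is convex.

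**(F7) Lipschitz Schoenflies theorem** [Ko]. Every injective Lipschitz map from the unit circle to the plane extends to a Lipschitz homeomorphism of the plane.

We record two consequences. The first is the form of [GK] that we need.

**Lemma 1.** *Let $X,Y\in\mathcal T$.*

* *(a) If $k\ge\max(1,e^{K(X,Y)})$, there is a $k$-Lipschitz map $X\to Y$ compatible with the markings.*
* *(b) If $K(X,Y)>0$, there is a compact geodesic lamination containing the support of every $\mu\in\mathcal{ML}_0$ with $\ell_\mu(Y)=e^{K(X,Y)}\ell_\mu(X)$.*

*Proof.* In (F3) we have $c\ge e^K$. If $c>1$, then $E$ supports a measured lamination $\nu$, which we may take to be some $\beta_i$ or an element of $\mathcal{ML}_0$. Its leaves are mapped to geodesics with arclength multiplied by $c$. So $\ell_\nu(Y)=c\,\ell_\nu(X)$, and $c=e^K$. This proves (a).

For (b), we have $c=e^K>1$. Approximate $\mu$ by weighted curves. Their length measures on $X$ converge weakly to the length measure $m_\mu$ of $\mu$. The local Lipschitz constant $\operatorname{Lip}_z(f_0)$ is upper semicontinuous in $z$, so
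$$
\ell_\mu(Y)\le\int\operatorname{Lip}_z(f_0)\,dm_\mu(z)\le c\,\ell_\mu(X).
$$
Equality forces $\operatorname{supp}\mu\subset E$. ∎

The first assertion in part (b) of the next lemma is due to [HS]. We give a proof that also covers the infinitesimal statement.

**Lemma 2.**

* *(a) Let $X\in\mathcal T$ and $R\in\mathbb R$, and let $B\subset(0,\infty)^n$ be compact. The sets $\{Z\in\mathbf b^{-1}(B):K(X,Z)\le R\}$ and $\{Z\in\mathbf b^{-1}(B):K(Z,X)\le R\}$ are compact.*
* *(b) If $X\ne Y$ lie in one slice, then $K(X,Y)>0$. If $v\neq0$ is tangent to a slice, then $\|v\|>0$.*

*Proof.* If $S$ is a sphere with three ends, then $\mathbf b$ is a diffeomorphism and the lemma is trivial. Otherwise fix a finite filling system $\Gamma$ of interior curves. Its total length $\ell_\Gamma$ is proper on $\mathbf b^{-1}(B)$.

(a) Both sets are closed, and $\ell_\Gamma$ is bounded on the first. Let $(Z_j)$ be a sequence in the second. The systoles of the $Z_j$ are bounded below, so Mumford compactness gives mapping classes $\phi_j$ and a constant $C$ with $\ell_{\phi_j\Gamma}(Z_j)\le C$. Then $\ell_{\phi_j\Gamma}(X)\le e^RC$, so only finitely many systems $\phi_j\Gamma$ occur. Along a subsequence the system is constant, and this subsequence lies in a compact set.

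(b) Work in the coordinates (F6). If $K(X,Y)\le0$, put $Z_t=X+t(X-Y)$. If $v$ is based at $X$ and $\|v\|\le0$, put $Z_t=X-tv$. In both cases convexity gives $\ell_\gamma(Z_t)\ge\ell_\gamma(X)$ for all $\gamma\in\mathcal S$ and $t\ge0$. Thus $K(Z_t,X)\le0$ along an unbounded ray, contradicting (a). ∎

## 3. Proof of Theorem A

By Lemma 1(a), followed by nearest-point retraction, there is a $k$-Lipschitz map $f:C(X)\to C(Y)$ compatible with the markings.

We describe the construction in one funnel; it is carried out in all of them. In this section write $b=b_i(X)$ and $b'=b_i(Y)$. The funnel of $X$ has Fermi coordinates $(x,r)\in\mathbb R/b\mathbb Z\times[0,\infty)$, with metric $dr^2+\cosh^2r\,dx^2$. We use similar, compatibly oriented coordinates in $Y$.

### Step 1. Truncating the funnels

For a large integer $m$ put $\varepsilon=b/2m$ and $\varepsilon'=b'/2m$. The curves
$$
\tanh r=\frac{\cosh(x-2j\varepsilon)}{\cosh\varepsilon},\qquad |x-2j\varepsilon|<\varepsilon,\quad j\in\mathbb Z/m\mathbb Z,
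$$
are complete geodesics. Indeed, they are linear sections in the hyperboloid coordinates $(\cosh r\cosh x,\cosh r\sinh x,\sinh r)$. Consecutive ones are asymptotic. Removing the open half-planes beyond them, in all funnels, leaves a finite-area surface $X_m\supset C(X)$ with geodesic boundary. Define $Y_m$ in the same way.

Over $|x|\le\varepsilon$, the surface $X_m$ is given by $\tanh r\le\cosh x/\cosh\varepsilon$, or equivalently by
$$
\Big(\frac{\sinh x}{\sinh\varepsilon}\Big)^2+\frac1{(\tanh\varepsilon\,\cosh r)^2}\ge1. \tag{2}
$$
Define a homeomorphism $\psi:\mathbb R/b\mathbb Z\to\mathbb R/b'\mathbb Z$ by
$$
\frac{\sinh\psi(x)}{\sinh\varepsilon'}=\frac{\sinh x}{\sinh\varepsilon}\quad(|x|\le\varepsilon),\qquad \psi(x+2\varepsilon)=\psi(x)+2\varepsilon'.
$$
For large $r$, define $\sigma(r)>0$ by
$$
\cosh\sigma(r)=\omega\cosh r,\qquad \omega=\frac{\tanh\varepsilon}{\tanh\varepsilon'}.
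$$
The map $(x,r)\mapsto(\psi(x),\sigma(r))$ carries the left side of (2) to the corresponding expression for $Y$. So, where it is defined, it takes $X_m$ to $Y_m$ and $\partial X_m$ to $\partial Y_m$.

As $m\to\infty$, we have $\omega\to b/b'$ and $\psi'\to b'/b$ uniformly. Since $k>1$, there is $m_0$ such that
$$
\omega\psi'\le k\qquad\text{for all }m\ge m_0. \tag{3}
$$

### Step 2. A $k$-Lipschitz map $X_m\to Y_m$

Choose a diffeomorphism $\phi:C(X)\to C(Y)$, compatible with the markings, that is given by $x\mapsto(b'/b)x$ on each boundary curve. Restrict the straight-line homotopy from $f$ to $\phi$ to the curve $\beta_i$, and follow it by the linear isotopy from $x\mapsto(b'/b)x$ to $\psi$. This gives
$$
H:\mathbb R/b\mathbb Z\times[0,1]\to C(Y),\qquad H(x,0)=f(x,0),\quad H(x,1)=(\psi(x),0).
$$
The map $H$ is $M$-Lipschitz for the flat product metric, with $M$ independent of $m\ge m_0$.

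Choose $R\ge M/k$ so large that, for all $m\ge m_0$ and $r\ge2R$, the number $\sigma(r)$ is defined and $\sigma'(r)=\tanh r/\tanh\sigma(r)\le k$. Put
$$
\rho(r)=\min\{k(r-2R),\sigma(r)\}\qquad(r\ge2R).
$$
Extend $f$ over the funnel by
$$
g(x,r)=\begin{cases}
f(x,0),&0\le r\le R,\\
H(x,r/R-1),&R\le r\le2R,\\
(\psi(x),\rho(r)),&r\ge2R.
\end{cases}
$$
The map $g$ is continuous, and it is locally $k$-Lipschitz on each of the three regions:

* On the first, it is a $1$-Lipschitz projection followed by $f$.
* On the second, its constant is at most $M\max(1/R,1/\cosh R)=M/R\le k$.
* On the third, its principal stretches are $\rho'\le k$ and $\psi'\cosh\rho/\cosh r\le\omega\psi'\le k$, by (3).

The difference $\sigma(r)-r$ is bounded independently of $m$, and $k>1$. So there is $R_1>2R$, independent of $m$, such that $\rho=\sigma$ on $[R_1,\infty)$. Now fix $m\ge m_0$ so large that $\{r\le R_1\}$ lies in the interior of $X_m$.

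By Step 1, $g$ maps $X_m\cap\{r\ge R_1\}$ homeomorphically onto $Y_m\cap\{r\ge\sigma(R_1)\}$, taking boundary to boundary. It maps the rest of $X_m$ into the interior of $Y_m$.

Moreover, $g$ is homotopic, relative to $\{r\ge R_1\}$, to a homeomorphism $g_1:X_m\to Y_m$ compatible with the markings. To see this, run the homotopy from $f$ to $\phi$ on the core, shortening $H$ accordingly. The resulting map is $\phi$ on the core. On $\{0\le r\le R_1\}$ it has the form $(\psi_r(x),\rho_1(r))$, with each $\psi_r$ a homeomorphism and $\rho_1$ nondecreasing. Finally, deform $\rho_1$ to a linear function with the same endpoint values.

### Step 3. Doubling and lifting

Let $\widehat X$ and $\widehat Y$ be the doubles of $X_m$ and $Y_m$ along their boundaries. They are complete hyperbolic surfaces of finite area, because each spike doubles to a cusp.

The double of $g$ is $k$-Lipschitz and is homotopic to the double $\widehat g_1$ of $g_1$, which is a homeomorphism. With the markings identified by $\widehat g_1$, we therefore have $K(\widehat X,\widehat Y)\le\log k$. By (F2), there is a $k$-Lipschitz homeomorphism $\widehat h:\widehat X\to\widehat Y$ homotopic to $\widehat g_1$.

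The subsurface $X_m\subset\widehat X$ is $\pi_1$-injective and has the same holonomy as $X$. So the cover of $\widehat X$ corresponding to $\pi_1(X_m)$ is isometric to the marked surface $X$. The same holds for $Y$. Hence $\widehat h$ lifts to a homeomorphism $h:X\to Y$ compatible with the markings. This lift is locally $k$-Lipschitz, and therefore $k$-Lipschitz.

### Step 4. Making $h$ an isometry near infinity

Suppose $b=b'$. The homeomorphism $h$ takes the $i$-th end of $X$ to the $i$-th end of $Y$. Choose $R_0>1$ such that $h(\{r>1\})$ contains $\{r\ge R_0\}\subset Y$. Let $\Omega\subset Y$ be the closed annulus between $h(\{r=1\})$ and $\{r=R_0\}$.

Follow the $h$-images of three rays $\{x_j\}\times[1,\infty)$ until they first meet $\{r=R_0\}$. These three arcs cut $\Omega$ into three closed Jordan domains. Define a map on the boundaries of the three corresponding rectangles in $\{1\le r\le R_0\}\subset X$ as follows:

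* On $\{r=1\}$, use $h$.
* On $\{x_j\}\times[1,R_0]$, use an affine reparametrization of $h$ onto the $j$-th arc.
* On $\{r=R_0\}$, use an orientation-preserving piecewise linear homeomorphism onto $\{r=R_0\}\subset Y$ that matches the three endpoints.

This map is injective and Lipschitz on the boundary of each rectangle. Each Jordan domain lifts to a compact subset of the disc model, where the hyperbolic and Euclidean metrics are comparable. So (F7) extends the map to a Lipschitz homeomorphism from $\{1\le r\le R_0\}$ onto $\Omega$.

On $\{R_0\le r\le R_0+1\}$, interpolate linearly between the piecewise linear circle map and the identity. Beyond that, use the identity in Fermi coordinates. Elsewhere keep $h$. We obtain a homeomorphism $h_1:X\to Y$ that is locally $M_1$-Lipschitz on $\{1\le r\le R_0+1\}$, for some $M_1$.

For $0<\delta<1$, let $\tau$ be the following piecewise linear homeomorphism of $[0,\infty)$. It has slope $\delta$ until it reaches the value $R_0+1$, then slope $k$ until $\tau(r)=r$, and it is the identity afterwards. Thus $\tau(r)\le r$. Let $\Phi(x,r)=(x,\tau(r))$ in the funnel, and let $\Phi$ be the identity elsewhere. We check $h_1\circ\Phi$ on three regions:

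* Where $\tau\le1$, the map $\Phi$ is locally $1$-Lipschitz and $h_1=h$.
* Where $1\le\tau\le R_0+1$, we have $r\ge1/\delta$. The local constant of $h_1\circ\Phi$ is at most $M_1\max\{\delta,\cosh(R_0+1)/\cosh(1/\delta)\}$, which is at most $k$ for small $\delta$.
* Where $\tau\ge R_0+1$, the map $\Phi$ is locally $k$-Lipschitz and $h_1$ is an isometry.

So $h_1\circ\Phi$ is a $k$-Lipschitz homeomorphism that is an isometry far out in the funnel. It agrees with $h$ outside this funnel, so it is compatible with the markings, and the funnels can be treated one at a time. This proves the first assertion of Theorem A.

If $K(X,Y)>0$, take $k=e^{K(X,Y)}$. If $K(X,Y)=0$, let $k\downarrow1$. Since $K\le L$, we get $L=K$ in both cases. By Lemma 2(b), this covers every pair in a slice. ∎

## 4. Proof of Theorem B

If $S$ is a sphere with three ends, then $\mathbf b$ identifies $\mathcal T$ with $(0,\infty)^n$ and the theorem is immediate. We exclude this case.

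The main point is that a lamination can be stretched at the maximal rate while the boundary lengths change at any prescribed rates not exceeding it.

**Lemma 3.** *Let $Z\in\mathcal T$, let $r_1,\dots,r_n\le1$ be real numbers, and let $\lambda$ be a possibly empty compact geodesic lamination on $Z$. There is $v\in T_Z\mathcal T$ such that $\|v\|\le1$, $d\log b_i(v)=r_i$ for all $i$, and $d\log\ell_\mu(v)=1$ for all $\mu\in\mathcal{ML}_0$ supported in $\lambda$.*

*Proof.* Put
$$
V=\{v:\|v\|\le1,\ d\log b_i(v)=r_i\text{ for all }i\},\qquad V_\mu=\{v\in V:d\log\ell_\mu(v)=1\}.
$$
The set $V$ is compact. Indeed, it is closed, and rescaling an unbounded sequence in $V$ would give a nonzero vector $w$ tangent to the slice with $\|w\|\le0$, contrary to Lemma 2(b).

First let $\gamma$ be an interior curve, and choose a pants decomposition containing it. The initial velocity $u$ of the path in (F4) satisfies $\|u\|\le1$ and $d\log\ell_\gamma(u)=d\log b_i(u)=1$.

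In the pair of pants adjacent to $\beta_i$, take the simple orthogeodesic from $\beta_i$ to itself, and prolong it into the funnel. This geodesic crosses $\beta_i$, and misses $\gamma$ and all $\beta_j$ with $j\ne i$. By (F5), a positive multiple $w_i$ of its strip vector satisfies
$$
d\log b_j(w_i)=\delta_{ij},\qquad d\ell_\gamma(w_i)=0,\qquad d\ell_{\gamma'}(w_i)\ge0\quad\text{for all }\gamma'\in\mathcal S .
$$
Since $1-r_i\ge0$, it follows that
$$
u-\sum_i(1-r_i)\,w_i\in V_\gamma .
$$
In particular $V\neq\emptyset$. By (F1) and the compactness of $V$, the set $V_\mu$ is then nonempty for every $\mu\in\mathcal{ML}_0$.

Now let $\mu_1,\dots,\mu_N\in\mathcal{ML}_0$ be supported in $\lambda$. Their sum $\mu$ is a measured lamination, and $d\log\ell_\mu$ is a convex combination of the $d\log\ell_{\mu_j}$ with positive coefficients. Each of these is at most $1$ on $V$, so $V_\mu\subset\bigcap_jV_{\mu_j}$. Thus the compact sets $V_\mu$, for $\mu$ supported in $\lambda$, have the finite intersection property. Any $v\in V$ lying in all of them has the required properties. ∎

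**Lemma 4.** *Let $0<s<T=K(X,Y)$, and let $q\in(0,\infty)^n$ satisfy*
$$
e^{s-T}b_i(Y)\le q_i\le e^sb_i(X)\qquad\text{for all }i.
$$
*Then there is $Z\in\mathcal T$ with $\mathbf b(Z)=q$, $K(X,Z)=s$ and $K(Z,Y)=T-s$.*

*Proof.* Put $r_i=s^{-1}\log(q_i/b_i(X))\le1$ and $p_i(t)=e^{r_it}b_i(X)$. For $0\le t\le s$ we have $p_i(t)\ge e^{t-s}q_i$, and hence
$$
\log\frac{b_i(Y)}{p_i(t)}\le T-t. \tag{4}
$$
Let $K_0$ be defined like $K$, but as a maximum over $\mathcal{PML}_0$ only. Fix $0<\varepsilon<1$, and let $D$ be the set of $(t,Z)\in[0,s]\times\mathcal T$ such that
$$
\mathbf b(Z)=p(t),\qquad K(X,Z)\le(1+\varepsilon)t,\qquad K_0(Z,Y)\le T-(1-\varepsilon)t. \tag{5}
$$
The set $D$ contains $(0,X)$ and is compact by Lemma 2(a). Choose $(t,Z)\in D$ with $t$ maximal. We claim that $t=s$.

Suppose $t<s$. If the last inequality in (5) is strict, put $\lambda=\emptyset$. If it is an equality, then (4) gives $K(Z,Y)=K_0(Z,Y)>0$. In that case let $\lambda$ be the lamination of Lemma 1(b) for the pair $(Z,Y)$.

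Take $v$ from Lemma 3. In Fenchel–Nielsen coordinates, choose a smooth path $Z^h$ with $Z^0=Z$, initial velocity $v$, and $\mathbf b(Z^h)=p(t+h)$. By (1), $K(Z,Z^h)\le h+o(h)$. So $(t+h,Z^h)$ satisfies the first two conditions of (5) for small $h>0$.

In the strict case, the third condition persists by continuity. In the equality case, consider the open set
$$
U=\{[\mu]\in\mathcal{PML}_0: d\log\ell_\mu(v)>1-\varepsilon/2\}.
$$
It contains every lamination realizing $K_0(Z,Y)$. For small $h>0$ we have
$$
\log\frac{\ell_\mu(Y)}{\ell_\mu(Z^h)}\le K_0(Z,Y)-(1-\varepsilon)h\qquad\text{for all }[\mu]\in\mathcal{PML}_0.
$$
On $U$ this follows from (1). On the compact complement of $U$, it holds because at $h=0$ the left side is uniformly smaller than $K_0(Z,Y)$. Thus $(t+h,Z^h)\in D$ in both cases, a contradiction.

So $t=s$. Let $\varepsilon\to0$, and use Lemma 2(a) and (4). We obtain $Z$ with $\mathbf b(Z)=q$, $K(X,Z)\le s$ and $K(Z,Y)\le T-s$. The triangle inequality forces equality in both. ∎

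*Proof of Theorem B(1).* The condition is necessary because $\beta_i\in\mathcal S$.

Conversely, assume it. Repeated bisection using Lemma 4 gives points $Z_t$, for $t$ a dyadic multiple of $T$ in $[0,T]$, with $\mathbf b(Z_t)=q(t)$. By the triangle inequality, $K(Z_s,Z_t)=t-s$ for $s\le t$. These points lie in a compact set, by Lemma 2(a).

Suppose $0\le t_j-s_j\to0$, $Z_{s_j}\to Z'$ and $Z_{t_j}\to Z''$. Then $\mathbf b(Z')=\mathbf b(Z'')$ and $K(Z',Z'')=0$, so $Z'=Z''$ by Lemma 2(b). Hence $t\mapsto Z_t$ is uniformly continuous. Its continuous extension to $[0,T]$ is the required geodesic.

*Proof of Theorem B(2).* By Lemma 2(b), part (1) with $q$ constant applies to any two distinct points of $\mathcal T_b$.

On the slice, $\|\cdot\|$ is continuous, sublinear and positive on nonzero vectors. By (1), $K(Z,Z+v)=\|v\|+o(|v|)$ locally uniformly. So a geodesic is locally Lipschitz in coordinates and has $\|\dot Z_t\|=1$ almost everywhere. Its Finsler length is therefore the $K$-distance between its endpoints. Conversely, integrating $d\log\ell_\gamma\le\|\cdot\|$ shows that every Lipschitz path from $X$ to $Y$ has Finsler length at least $K(X,Y)$.

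*Proof of Theorem B(3).* Consider the compact set of $(t,Z)\in[0,1]\times\mathcal T_b$ with
$$
K(X,Z)\le(1+\varepsilon)t,\qquad\log\frac{\ell_\mu(Z)}{\ell_\mu(X)}\ge(1-\varepsilon)t.
$$
At a point of this set with $t<1$, apply Lemma 3 with all $r_i=0$ and $\lambda=\operatorname{supp}\mu$. By (1), moving in the resulting direction $v$ allows $t$ to increase. So the set contains a point with $t=1$. Letting $\varepsilon\to0$ gives $Z_1\in\mathcal T_b$ with $K(X,Z_1)=1$ and $\ell_\mu(Z_1)=e\,\ell_\mu(X)$.

Interchanging $X$ and $Z$ in the two inequalities, and moving in the direction $-v$, gives $Z_{-1}$ with $K(Z_{-1},X)=1$ and $\ell_\mu(X)=e\,\ell_\mu(Z_{-1})$. Iterate in both directions, and join consecutive points by geodesics in $\mathcal T_b$.

A lamination that realizes the distance between the endpoints of a geodesic has length proportional to $e^t$ along it, by the triangle inequality. So $\ell_\mu(Z_t)=e^t\ell_\mu(X)$ on the whole concatenation. This gives $K(Z_s,Z_t)\ge t-s$ for $s\le t$, and the triangle inequality gives the reverse bound.

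To extend a given segment, choose $\mu\in\mathcal{ML}_0$ realizing the distance between its endpoints. Then attach a backward ray and a forward ray of the kind just constructed. ∎

## 5. Proof of Theorem C

### 5.1. Lengths of arcs

As in [JLP], we compare an arc with the boundary curves of the pair of pants it determines. Fix the slice $\mathcal T_b$, and put $s_i=\sinh(b_i/2)$ and $c_i=\cosh(b_i/2)$.

Let $\alpha\in\mathcal A$. A regular neighbourhood of the union of $\alpha$ with the boundary curves it meets is a pair of pants. One or two interior curves occur among the boundary components of this pair of pants. Call them the *cuffs* of $\alpha$.

Let $x=x_\alpha(Z)$ be the length of the longest cuff. Let $y=y_\alpha(Z)$ be the length of the other cuff if there are two distinct cuffs, and let $y=0$ otherwise. Write $a=\ell_\alpha(Z)$ and $\xi=\cosh(x/2)$.

If $\alpha$ joins $\beta_i$ to $\beta_j$ with $i\ne j$, the right-angled hexagon formula gives
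$$
s_is_j\cosh a=\xi+c_ic_j. \tag{I}
$$
If $\alpha$ joins $\beta_i$ to itself, then
$$
s_i^2\sinh^2(a/2)=Q:=\xi^2+\zeta^2+2c_i\xi\zeta. \tag{II}
$$
Here $\zeta$ depends on the remaining boundary component of the pair of pants:

* $\zeta=\cosh(y/2)$ if it is a second, distinct cuff;
* $\zeta=c_j$ if it is $\beta_j$, and $\zeta=1$ if it is a cusp;
* $\zeta=\xi$ if it is the first cuff again, which happens exactly when $S$ is the one-holed torus.

To check (II), cut the pair of pants into right-angled pentagons. This gives $\sinh(a/2)\sinh u=\xi$ and $\sinh(a/2)\sinh u'=\zeta$, with $u+u'=b_i/2$. Then use the identity
$$
\sinh^2(u+u')=\sinh^2u+\sinh^2u'+2\sinh u\sinh u'\cosh(u+u').
$$

Thus $\ell_\alpha=F_\alpha(x_\alpha,y_\alpha)$, where the functions $F_\alpha$ form a **finite** set $\mathcal F$. Each $F\in\mathcal F$ is positive, real-analytic and nondecreasing in both variables on $[0,\infty)^2$. Put $\theta_F=1/2$ in case (I) and $\theta_F=1$ in case (II). The formulas give a constant $C$ such that
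$$
|F(x,y)-\theta_Fx|\le C\qquad(F\in\mathcal F,\ 0\le y\le x). \tag{6}
$$
We also note that
$$
K(X,Y)\le\log k\quad\Longrightarrow\quad x_\alpha(Y)\le kx_\alpha(X)\ \text{ and }\ y_\alpha(Y)\le ky_\alpha(X). \tag{7}
$$

### 5.2. Proof that (a) implies (b), and (b) implies (c)

Assume (a). We claim that
$$
F\ge\theta_Fx\qquad\text{and}\qquad\partial_xF+\partial_yF\le\theta_F. \tag{8}
$$

In case (I) we have $s_is_j\le1$, so $\cosh a\ge\xi$ and $a\ge x/2$. Also
$$
(s_is_j\sinh a)^2=(\xi+c_ic_j)^2-s_i^2s_j^2\ge\xi^2 .
$$
Hence $\partial_xa=\sinh(x/2)/(2s_is_j\sinh a)\le1/2$, while $\partial_ya=0$.

In case (II) we have $Q\ge s_i^2\xi^2$. If $S$ is not the one-holed torus, this follows from $s_i\le1$. For the one-holed torus, it follows from $Q/s_1^2=\xi^2/\sinh^2(b_1/4)$. Thus $\sinh(a/2)\ge\cosh(x/2)$, and $a\ge x$.

Next let $\partial=\partial_x+\partial_y$. Since $\partial\xi\le\xi/2$ and $\partial\zeta\le\zeta/2$, we have $\partial Q\le Q$. Therefore $\partial a=\tanh(a/2)\,\partial Q/Q\le1$. This proves (8).

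For $0\le y\le x$, (8) gives
$$
x\,\partial_xF+y\,\partial_yF\le\theta_Fx\le F.
$$
So $F(kx,ky)/k$ is nonincreasing in $k$. Take $k=e^{K(X,Y)}\ge1$. By (7), $\ell_\alpha(Y)\le k\,\ell_\alpha(X)$ for every arc $\alpha$. This proves (b). Theorem B(2) shows that (b) implies (c).

### 5.3. Above the threshold the metrics differ near every point

From now on assume $b_i>b_*$ for some $i$. Let $\alpha$ be an arc from $\beta_i$ to itself, and let $F=F_\alpha$. For fixed $y$ and $x\to\infty$, formula (II) gives
$$
F(x,y)=x-c+o(1),\qquad\partial_xF(x,y)=1+O(e^{-x/2}). \tag{9}
$$
Here $c=2\log\sinh(b_1/4)$ for the one-holed torus, and $c=2\log s_i$ otherwise. In both cases $c>0$. Hence $x\,\partial_xF>F$ for large $x$.

Let $X\in\mathcal T_b$. Apply to $\alpha$ a high power of the Dehn twist about a curve that crosses one cuff and misses the other, if there is another. This makes $x=x_\alpha(X)$ arbitrarily large while $F$ and $y=y_\alpha(X)$ stay fixed. So we may assume $x\,\partial_xF>F$ at $(x,y)$.

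Apply Theorem B(3) with $\mu$ equal to the sum of the cuffs. Along the resulting geodesic no cuff grows faster than $e^t$ for $t\ge0$, so each cuff length is multiplied by exactly $e^t$. For small $t>0$,
$$
\ell_\alpha(Z_t)=F(e^tx,e^ty)\ge F(e^tx,y)>e^tF(x,y).
$$
Thus $A(X,Z_t)>t=K(X,Z_t)$. This proves the last assertion of Theorem C.

### 5.4. Above the threshold the arc metric is not geodesic

Define
$$
G_F(x,y)=\frac{\theta_Fx}{F(x,y)},\qquad G_\alpha(X)=G_{F_\alpha}\big(x_\alpha(X),y_\alpha(X)\big),\qquad G(X)=\sup_{\alpha\in\mathcal A}G_\alpha(X).
$$
By (6), $G_\alpha(X)\le1+C/\ell_\alpha(X)$. Only finitely many arcs have length below a given bound. So if $G(X)>1$, the supremum is attained on a finite nonempty set $\mathcal M(X)$ of arcs, and all other arcs satisfy $G_\alpha(X)\le G(X)-\eta$ for some $\eta>0$.

**Lemma 5.** *There are $X\in\mathcal T_b$ and $k_0>1$ such that $G(X)>1$ and*
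$$
F_\alpha\big(k_0x_\alpha(X),k_0y_\alpha(X)\big)<k_0\,\ell_\alpha(X)\qquad\text{for all }\alpha\in\mathcal M(X). \tag{10}
$$

*Proof.* Each function $x\mapsto G_F(x,0)$ is analytic, vanishes at $0$, and tends to $1$ at infinity. By (9), one of them exceeds $1$ somewhere. Hence
$$
\kappa=\max_{F\in\mathcal F,\ x\ge0}G_F(x,0)
$$
exists and exceeds $1$. The set $\Lambda$ of those $x$ with $G_F(x,0)=\kappa$ for some $F$ is a finite subset of $(0,\infty)$.

Choose $x_0\in\Lambda$ and an arc $\alpha_0$, with $F_0=F_{\alpha_0}$, such that $G_{F_0}(x_0,0)=\kappa$. Let $\Pi$ be the set of interior curves of a pants decomposition containing the cuffs of $\alpha_0$, and let $\gamma$ be one of these cuffs. Define $X(x,\tau,\varepsilon)\in\mathcal T_b$ as follows: $\gamma$ has length $x$ and twist $\tau$, and the other curves of $\Pi$ have length $\varepsilon$ and twist $0$.

*Claim.* There are $\tau$ and $\delta>0$ such that, for $(x,\varepsilon)$ close to $(x_0,0)$, no interior curve of $X(x,\tau,\varepsilon)$ other than $\gamma$ has length within $\delta$ of $\Lambda$.

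To prove the claim, note that as $\varepsilon\to0$ the curves of $\Pi\setminus\{\gamma\}$ become short. By the collar lemma, all curves crossing them become uniformly long. Every remaining interior curve other than $\gamma$ crosses $\gamma$, and lies in the one-holed torus or four-holed sphere $\Sigma$ cut out by $\Pi\setminus\{\gamma\}$.

The length of such a curve extends continuously to $\varepsilon=0$, where the corresponding boundary components of $\Sigma$ become cusps. At $(x,\varepsilon)=(x_0,0)$, this length is an unbounded analytic function of $\tau$. So for all but countably many $\tau$, none of these lengths lies in $\Lambda$. Fix such a $\tau$.

Fix also a curve $\gamma'\subset\Sigma$ crossing $\gamma$. For $(x,\varepsilon)$ near $(x_0,0)$, the lengths of $\gamma$ and $\gamma'$ are bounded. By the collar lemma, a curve in $\Sigma$ of length at most $\max\Lambda+1$ has bounded intersection number with both. It therefore belongs to a fixed finite set. The claim now follows by continuity.

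Put
$$
\kappa'=\sup\{G_F(x,0):F\in\mathcal F,\ x\ge0,\ \operatorname{dist}(x,\Lambda)\ge\delta\},
$$
so that $1\le\kappa'<\kappa$. Let $\mathcal F_*=\{F\in\mathcal F:G_F(x_0,0)=\kappa\}$. Choose $x_1<x_0$, not in $\Lambda$, so close to $x_0$ that the claim applies and
$$
G_{F_0}(x_1,0)>\kappa',\qquad G_{F_0}(x_1,0)>G_F(x_1,0)\quad\text{for all }F\notin\mathcal F_*. \tag{11}
$$
Put $k_0=x_0/x_1$, and let $X=X(x_1,\tau,\varepsilon)$ with $\varepsilon$ small. Since $y_{\alpha_0}(X)\in\{0,\varepsilon\}$, the inequalities (11) remain true with $G_{\alpha_0}(X)$ on the left. In particular $G(X)>1$.

Let $\alpha\in\mathcal M(X)$. Then
$$
G_{F_\alpha}(x_\alpha(X),0)\ge G_\alpha(X)\ge G_{\alpha_0}(X)>\kappa'.
$$
By the claim, the longest cuff of $\alpha$ is $\gamma$, so $x_\alpha(X)=x_1$. The second inequality in (11) then gives $F_\alpha\in\mathcal F_*$. A second cuff of $\alpha$, if there is one, is disjoint from $\gamma$ and has length at most $x_1$. For small $\varepsilon$ it must belong to $\Pi$. Thus $y_\alpha(X)\in\{0,\varepsilon\}$.

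For $F\in\mathcal F_*$ we have $G_F(k_0x_1,0)=\kappa>G_F(x_1,0)$, that is,
$$
F(k_0x_1,0)<k_0F(x_1,0).
$$
Since $\mathcal F_*$ is finite, we also have $F(k_0x_1,k_0\varepsilon)<k_0F(x_1,\varepsilon)$ for all $F\in\mathcal F_*$ when $\varepsilon$ is small. This proves (10). ∎

We now finish the proof of Theorem C. Take $X$ and $k_0$ from Lemma 5, and choose $\alpha_1\in\mathcal M(X)$. By Theorem B(3), there is a $K$-geodesic $(Y_t)$ in $\mathcal T_b$, with $Y_0=X$, along which the length of the longest cuff of $\alpha_1$ is multiplied by $e^t$.

Arc lengths on $X$ are bounded below by a positive constant. So (6) and (7) give a constant $C'$ such that, for all $t\ge0$,
$$
\frac{\ell_{\alpha_1}(Y_t)}{\ell_{\alpha_1}(X)}\ge e^tG(X)-C',\qquad
\frac{\ell_\alpha(Y_t)}{\ell_\alpha(X)}\le e^t\big(G(X)-\eta\big)+C'\quad\text{for }\alpha\in\mathcal A\setminus\mathcal M(X).
$$
Simple closed curves have length ratio at most $e^t$, and $G(X)>1$. Hence, for $Y=Y_t$ with $t$ large, $A(X,Y)$ exceeds $\log k_0$ and is realized by some arc $\alpha$ in the finite set $\mathcal M(X)$.

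Suppose there were an $A$-geodesic from $X$ to $Y$ in $\mathcal T_b$, and let $Z$ be its point at time $\log k_0$. Since $\alpha$ realizes $A(X,Y)$,
$$
\ell_\alpha(Z)\ge e^{-A(Z,Y)}\ell_\alpha(Y)=k_0\,\ell_\alpha(X).
$$
On the other hand, $K(X,Z)\le A(X,Z)=\log k_0$. So (7) and (10) give
$$
\ell_\alpha(Z)\le F_\alpha\big(k_0x_\alpha(X),k_0y_\alpha(X)\big)<k_0\,\ell_\alpha(X).
$$
This contradiction shows that (c) fails whenever (a) fails, and completes the proof of Theorem C. ∎

## References

[AD] D. Alessandrini and V. Disarlo, *Generalized stretch lines for surfaces with boundary*, arXiv:1911.10431.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Progress in Mathematics 106, Birkhäuser, 1992.

[DGK] J. Danciger, F. Guéritaud and F. Kassel, *Margulis spacetimes via the arc complex*, Invent. Math. 204 (2016), 133–193.

[FG] V. Fock and A. Goncharov, *Dual Teichmüller and lamination spaces*, in Handbook of Teichmüller Theory, Vol. I, European Mathematical Society, 2007.

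[GK] F. Guéritaud and F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, Geom. Topol. 21 (2017), 693–840.

[HP] Y. Huang and A. Papadopoulos, *Optimal Lipschitz maps on one-holed tori and the Thurston metric theory of Teichmüller space*, Geom. Dedicata (2021); arXiv:1909.03639.

[HS] Y. Huang and Z. Sun, *McShane identities for higher Teichmüller theory and the Goncharov–Shen potential*, Mem. Amer. Math. Soc.; arXiv:1901.02032.

[JLP] M. Jiang, L. Liu and H. Pan, *Almost isometries between Teichmüller spaces*, arXiv:1703.02687.

[Ke] S. Kerckhoff, *Earthquakes are analytic*, Comment. Math. Helv. 60 (1985), 17–30.

[Ko] L. V. Kovalev, *Optimal extension of Lipschitz embeddings in the plane*, Bull. London Math. Soc. 51 (2019); arXiv:1808.04830.

[LPST] L. Liu, A. Papadopoulos, W. Su and G. Théret, *On length spectrum metrics and weak metrics on Teichmüller spaces of surfaces with boundary*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 255–274.

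[PW] H. Pan and M. Wolf, *Ray structures on Teichmüller space*, arXiv:2206.01371.

[Th] W. P. Thurston, *Minimal stretch maps between hyperbolic surfaces* (1986), arXiv:math/9801039.
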